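\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Usp}{U_{\mathrm{sparse}}}

\title{Sharp asymptotics for the Post Selection Inference constant\\ under Restricted Isometry Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Post-Selection Inference (PoSI) constant is the multiplier that makes least squares confidence intervals valid after any model selection. For $p$ covariates, models of size at most $s=o(p)$ and a design with Restricted Isometry Property (RIP) constant $\delta\to0$, Bachoc, Blanchard and Neuvial bounded it, to first order, by $\sqrt{2\log p}+2\delta\sqrt{2s\log(p/s)}$.

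We lower this bound to
\[
\max\Big\{\sqrt{2\log p}+\delta\sqrt{s\log(p/s)},\ \sqrt{2(1+\delta^2s)\log(p/s)}\Big\}.
\]
We prove that the new expression is the exact worst case, constants included, whenever $s\ge p^\lambda$ for some $\lambda>0$. It is also exact for smaller $s$ if $\delta^2s\to0$ or $\liminf\delta^2s\ge8$. Its two terms are attained by designs of different types. In addition, we determine the worst case up to universal constants for all $(p,s,\delta)$.
\end{abstract}

\section{Introduction}

Confidence intervals computed for a fixed regression model generally lose their coverage when the model has been chosen from the same data. One remedy is to condition on the outcome of a given selection rule \cite{Lee}. Another is to ask for coverage in all candidate models at once, which protects against every rule. The second approach is due to Berk, Brown, Buja, Zhang and Zhao \cite{Berk} and was extended in \cite{BLP,BPS}. Its cost is measured by one number, the PoSI constant $K(X,\cM)$, which depends on the $n\times p$ design matrix $X$ and on the family $\cM$ of models.

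This paper concerns the family $\cM_s$ of models with at most $s$ covariates. The constant $K(X,\cM_s)$ is equivalent to $\sqrt{2\log p}$ for orthogonal designs and is always $O(\sqrt{s\log(6p/s)})$. Bachoc, Blanchard and Neuvial \cite{BBN} interpolated between these two cases. If $X$ has RIP constant $\delta<1$ at order $s$, then, up to an additive term depending on the confidence level, $K(X,\cM_s)$ is at most
\begin{equation}\label{eq:BBN}
\sqrt{2\log(2p)}+2\delta\,\frac{\sqrt{1+\delta}}{1-\delta}\sqrt{2s\log(6p/s)}.
\end{equation}
They also gave a lower bound of order $\delta\sqrt{s\log\min(\delta^{-2},p/s)}$. It matches the second term of \eqref{eq:BBN}, up to an unspecified factor, when $\delta$ decays like a power of $p$. The case of slower decay was left open. The regime $\delta\sqrt s\to0$ was later taken up for non-Gaussian observations in \cite{KBBGZ,KMB}. We know of no improvement of either bound.

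We prove a smaller upper bound. For $\delta\to0$ and $s=o(p)$, its leading term is the maximum displayed in the abstract. The gain comes from a combinatorial consequence of the RIP: only a few covariates can be strongly correlated with very many others. We then construct designs attaining each of the two terms of the maximum. This identifies the worst-case PoSI constant to first order whenever $p^\lambda\le s=o(p)$, whatever the rate at which $\delta$ tends to zero. One of the constructions also settles the case left open in \cite{BBN}.

Section~\ref{sec:setting} fixes the notation. Section~\ref{sec:upper} contains the upper bound and compares it with \eqref{eq:BBN}. Section~\ref{sec:lower} contains the two constructions and the optimality results. Section~\ref{sec:conclusion} lists the regimes in which the exact constant remains unknown. Proofs are collected in the appendix.

\section{Settings and notation}\label{sec:setting}

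\subsection{PoSI confidence intervals}

We use the framework of \cite{Berk,BBN}. One observes $Y\sim\mathcal N(\mu,\sigma^2I_n)$, and $X$ is a fixed matrix with columns $X_1,\dots,X_p$. Let $\cM_s$ be the set of non-empty $M\subset\{1,\dots,p\}$ with $|M|\le s$. We write $X_M$ for the matrix of columns indexed by $M$, assumed to have full column rank, and $P_M$ for the orthogonal projection on their span. The target in model $M$ is $\beta_M=(X_M^tX_M)^{-1}X_M^t\mu$.

For $i\in M$, the standardized error of the least squares estimate of the coefficient of $X_i$ in $\beta_M$ is $w_{M,i}^t\xi$, where
\[
\xi=\frac{Y-\mu}{\sigma}\sim\mathcal N(0,I_n),\qquad
w_{M,i}=\frac{X_i-P_{M\setminus\{i\}}X_i}{\|X_i-P_{M\setminus\{i\}}X_i\|}.
\]
Put
\[
\gamma(X)=\max_{M\in\cM_s,\ i\in M}|w_{M,i}^t\xi|.
\]
Let $\hat\sigma$ be independent of $X^tY$, with $r\hat\sigma^2/\sigma^2\sim\chi^2_r$, or $\hat\sigma=\sigma$ if $r=\infty$. The PoSI constant $K(X,\cM_s,\alpha,r)$ is the $1-\alpha$ quantile of $\gamma(X)\sigma/\hat\sigma$. Intervals whose half-width is this constant times the estimated standard error cover all the targets simultaneously with probability $1-\alpha$. We write $K(X,\cM_s)$ when $\alpha$ is fixed and $r=\infty$.

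\subsection{The worst case over RIP designs}

Rescaling a column does not change $w_{M,i}$, so we assume throughout that $\|X_i\|=1$. Set $A=X^tX-I_p$, a matrix with zero diagonal. For square matrices such as $A$, a subscript $M$ denotes the principal submatrix and $\|\cdot\|$ the operator norm. The RIP constant and the associated worst case are
\[
\delta(X,s)=\max_{M\in\cM_s}\|A_M\|,\qquad
W(p,s,\delta)=\sup\big\{\E\gamma(X):\ n\ge1,\ X\in\R^{n\times p},\ \delta(X,s)\le\delta\big\}.
\]

By Gaussian concentration (Appendix~\ref{app:gauss}), $K(X,\cM_s)=\E\gamma(X)+O(1)$ uniformly in $X$. If $r\to\infty$, then $\hat\sigma/\sigma\to1$ in probability, and so $K(X,\cM_s,\alpha,r)=(1+o(1))\E\gamma(X)+O(1)$. Every first-order statement on $W$ below therefore holds for the worst-case PoSI constant as well.

We abbreviate
\[
L=\log(p/s),\qquad \Usp=\sqrt{2s\log(6p/s)}.
\]
The main theorem of \cite{BBN} states that $W(p,s,\delta)$ is at most \eqref{eq:BBN}. In asymptotic statements $p\to\infty$, and $s$ and $\delta$ may depend on $p$. The letter $C$ denotes positive universal constants.

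\section{Upper bound under RIP conditions}\label{sec:upper}

\subsection{Main result}

We begin with two lemmas. The first replaces $w_{M,i}$ by a vector that is additive in the covariates of the model,
\[
u_{M,i}=X_i-\sum_{j\in M\setminus\{i\}}A_{ij}X_j.
\]

\begin{lemma}\label{lem:linear}
Let $\delta(X,s)\le\delta<1$ and $i\in M\in\cM_s$. Then
\[
\|P_{M\setminus\{i\}}X_i\|\le\delta,\qquad \|u_{M,i}\|\le1,\qquad \|w_{M,i}-u_{M,i}\|\le\sqrt2\,\delta^2.
\]
\end{lemma}

The RIP allows one covariate to have correlation about $\delta/\sqrt s$ with all the others. The second lemma limits the number of covariates that can behave in this way.

\begin{lemma}\label{lem:degree}
Let $3\le s\le p$ and $\delta(X,s)\le\delta$. Let $D_i$ be the number of indices $j$ with $|A_{ij}|>\delta/\sqrt{2(s-2)}$, and order the covariates so that $D_1\ge\dots\ge D_p$. Then
\[
D_i\le2\max\{\sqrt{ps},\ p/i\},\qquad i=1,\dots,p.
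\]
\end{lemma}

For $\tau\ge0$, define
\[
U_1(\tau)=\sqrt{2\log p}+\tau\sqrt L,\qquad
U_2(\tau)=\sqrt{2(1+\tau^2)L},\qquad
U(\tau)=\max\{U_1(\tau),U_2(\tau)\}.
\]
The following theorem is our main result. It holds for any number of rows $n$.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$ and $1\le s\le p$, and let $X$ be an $n\times p$ matrix with $\delta(X,s)\le\delta$. Then
\begin{equation}\label{eq:simple}
\E\gamma(X)\le\sqrt{2\log(2p)}+\delta\,\Usp.
\end{equation}
If $s\ge3$, then, with $\tau=\delta\sqrt{s+1}$, we also have
\begin{equation}\label{eq:sharp}
\E\gamma(X)\le U(\tau)+2\tau+2+\sqrt2\,\delta^2\,\Usp.
\end{equation}
In particular, if $\delta\to0$ and $s=o(p)$, then
\begin{equation}\label{eq:asymp}
W(p,s,\delta)\le(1+o(1))\,U(\delta\sqrt s).
\end{equation}
\end{theorem}

The two terms of $U$ correspond to the two terms in Lemma~\ref{lem:degree}.
\begin{itemize}
\item In $U_1$, the reported covariate is selected among all $p$ covariates. The rest of the model is selected among about $\sqrt{ps}$ covariates correlated with it.
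\item In $U_2$, the reported covariate is selected among only $m$ covariates, and the rest of the model among $p/m$ others. The value of $m$ is then optimized.
\end{itemize}

\subsection{Comparison with the earlier upper bound}

The bound \eqref{eq:simple} is smaller than \eqref{eq:BBN} for all $(p,s,\delta)$. It removes the factor $2\sqrt{1+\delta}/(1-\delta)$, which exceeds $2$ and diverges as $\delta\to1$. Its proof is the argument of \cite{BBN} with a better estimate of the angle between $w_{M,i}$ and $X_i$.

That argument maximizes separately over the reported covariate and over the rest of the model. This loses a constant factor when the two contributions are comparable, and \eqref{eq:sharp} recovers it. For instance, let $\delta\to0$, $L\sim\log p$ and $\tau=\delta\sqrt s$. In units of $\sqrt{2\log p}$, the bounds \eqref{eq:BBN}, \eqref{eq:simple} and \eqref{eq:sharp} are respectively equivalent to
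\[
1+2\tau,\qquad 1+\tau,\qquad \max\big\{1+\tau/\sqrt2,\ \sqrt{1+\tau^2}\big\}.
\]
The last expression changes branch at $\tau^2=8$. There the three values are about $6.66$, $3.83$ and $3$.

\subsection{Applicability}

Theorem~\ref{thm:main} requires the same input as \eqref{eq:BBN}, namely an upper bound on $\delta(X,s)$. Let $b$ be the smaller of the right-hand sides of \eqref{eq:simple} and \eqref{eq:sharp}. With known variance, concentration gives $K(X,\cM_s,\alpha,\infty)\le b+\sqrt{2\log(1/\alpha)}$. For finite $r$, it is shown in \cite[Section 2.2]{BBN} that the PoSI constant is at most the $1-\alpha/2$ quantile of the noncentral Student distribution with $r$ degrees of freedom and noncentrality $\E\gamma(X)$. One may replace this noncentrality by $b$.

\section{Lower bound}\label{sec:lower}

Let $\omega(d)$ be the expected maximum of $d$ independent standard Gaussian variables.

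\subsection{Block designs with a common factor}

The design used in \cite{BBN}, which extends \cite[Example 6.2]{Berk}, has one column with correlation $c$ with many mutually orthogonal columns. Orthogonality restricts the number of these columns to $1/c^2$, and this is the source of the term $\delta^{-2}$ in the lower bound of \cite{BBN}. The restriction disappears if the columns have mutual correlation $c^2$. We therefore use blocks of the form
\begin{equation}\label{eq:block}
X_0=e_0,\qquad X_j=c\,e_0+\sqrt{1-c^2}\,e_j\quad(j\ge1),
\end{equation}
with $e_0,e_1,\dots$ orthonormal, and we place $m$ such blocks in orthogonal subspaces.

\begin{proposition}\label{prop:block}
Let $\delta\in(0,1)$ and $2\le s\le p$. For all positive integers $k,m,d$ with $k\le s-1$ and $m(1+kd)\le p$,
\[
W(p,s,\delta)\ge\sqrt{1-\delta^2}\;\omega(m)+\frac{\delta}{\sqrt{1+\delta+\delta^2}}\,\frac{k}{\sqrt{s-1}}\;\omega(d).
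\]
\end{proposition}

This gives the order of magnitude of $W$ without any condition on the parameters.

\begin{corollary}\label{cor:order}
For all $p\ge2$, $1\le s\le p$ and $\delta\in(0,1)$,
\[
C^{-1}\big(\sqrt{2\log(2p)}+\delta\,\Usp\big)\le W(p,s,\delta)\le\sqrt{2\log(2p)}+\delta\,\Usp.
\]
\end{corollary}

\subsection{Designs with evenly spread correlations}

To reach $U_1$, we give every covariate nearly $\sqrt{ps}$ correlations of size $\delta/\sqrt s$. The RIP constant must stay as small as if only one covariate had them, and the resulting matrix must be positive semidefinite.

\begin{proposition}\label{prop:spread}
Fix $\lambda>0$ and $\eta\in(0,1/2)$, and let $p^\lambda\le s=o(p)$. For $p$ large enough, there is a symmetric $p\times p$ matrix $H$, with zero diagonal and entries in $[-1,1]$, such that:
\begin{enumerate}
\item[(i)] $\|H_S\|\le(1+\eta)\sqrt s$ for all $S\in\cM_s$;
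\item[(ii)] every row of $H$ has at least $s(p/s)^{1/2-\eta}$ entries of modulus $1$;
\item[(iii)] $H+s^{7/8}I_p$ is positive semidefinite.
\end{enumerate}
\end{proposition}

The design is then $X=(I_p+cH)^{1/2}$ with $c=\delta/((1+\eta)\sqrt s)$. For $s\ge p^{2/3}$, we take for $H$ a sparse random sign matrix. For small $s$ such a matrix violates (iii), and we use instead a construction over finite fields, based on the codes of \cite{Delsarte,Gabidulin} and \cite{DG}.

\subsection{A matching lower bound}

\begin{corollary}[Exact worst case]\label{cor:exact}
Let $\delta\to0$ and $s=o(p)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $s\ge p^\lambda$ for some fixed $\lambda>0$;
\item[(b)] $\liminf\delta^2s\ge8$;
\item[(c)] $\delta^2s\to0$.
\end{enumerate}
Then
\begin{equation}\label{eq:exact}
W(p,s,\delta)\sim\max\Big\{\sqrt{2\log p}+\delta\sqrt{s\log(p/s)},\ \sqrt{2(1+\delta^2s)\log(p/s)}\Big\}.
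\end{equation}
The same holds if the supremum defining $W$ is restricted to designs with a given number $n$ of rows, provided $n\delta^2/(sL)\to\infty$. Without (a)--(c), we still have $\liminf W(p,s,\delta)/U(\delta\sqrt s)\ge\sqrt{2/3}$.
\end{corollary}

Case (c), where the worst case is that of an orthogonal design, already follows from \cite{BBN}. The statement on $n$ shows that the bound can also be attained with far fewer observations than covariates.

\section{Concluding remarks}\label{sec:conclusion}

Under the conditions of Corollary~\ref{cor:exact}, no bound depending only on $(p,s,\delta)$ can improve on Theorem~\ref{thm:main} to first order. Three regimes remain in which we know the order of magnitude of $W$ but have not determined the constant.

The first is $s=p^{o(1)}$ with $\delta\to0$ and $\delta^2s$ tending to a limit in $(0,8)$. There our two bounds differ asymptotically by a factor of at most $\sqrt{3/2}$. The second is that of fixed $\delta$. If $s\to\infty$ and $s=o(p)$, then \eqref{eq:simple} and Proposition~\ref{prop:block} place all limit points of $W/\sqrt{2sL}$ between $\delta/\sqrt{1+\delta+\delta^2}$ and $\delta$. The third is that of $s$ proportional to $p$, where the term $2\tau$ in \eqref{eq:sharp} need not be negligible.

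\appendix
\section*{Appendix}

\section{Gaussian concentration and comparison}\label{app:gauss}

We use the following classical facts; see for instance \cite{BLM}.

If $F$ is $a$-Lipschitz, then $\E e^{\theta(F(\xi)-\E F(\xi))}\le e^{\theta^2a^2/2}$ for all real $\theta$. Hence $\PP(F(\xi)-\E F(\xi)>x)\le e^{-x^2/(2a^2)}$ for $x\ge0$, and for $a$-Lipschitz functions $F_1,\dots,F_m$,
\begin{equation}\label{eq:max}
\E\max_{i\le m}\big(F_i(\xi)-\E F_i(\xi)\big)\le a\sqrt{2\log m}.
\end{equation}
As noted in \cite{BBN}, twice the number of pairs $(M,i)$ with $i\in M\in\cM_s$ is at most $2s(ep/s)^s\le(6p/s)^s$. So for any vectors $z_{M,i}$ of norm at most $a$,
\begin{equation}\label{eq:card}
\E\max_{M\in\cM_s,\,i\in M}|z_{M,i}^t\xi|\le a\,\Usp.
\end{equation}

The Sudakov--Fernique inequality states that, for centered Gaussian vectors with $\E(Z_i-Z_j)^2\ge\E(Z_i'-Z_j')^2$ for all $i,j$, one has $\E\max_iZ_i\ge\E\max_iZ'_i$. In particular, if $Z_1,\dots,Z_d$ are jointly Gaussian and standard, with pairwise correlations at most $\delta$, then
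\begin{equation}\label{eq:SF}
\E\max_{i\le d}Z_i\ge\sqrt{1-\delta}\;\omega(d).
\end{equation}
Finally, $\omega(d)\ge C^{-1}\sqrt{\log d}$, and $\omega(\lfloor x\rfloor)\ge\sqrt{2\log x}-C$ for all real $x\ge1$.

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $S=M\setminus\{i\}$, which we may assume non-empty. Put $G=X^tX$, $g=(A_{ji})_{j\in S}$ and $R=\|P_SX_i\|$. Then $\|g\|\le\|A_M\|\le\delta$, $P_SX_i=X_SG_S^{-1}g$ and $R^2=g^tG_S^{-1}g$.

The first claim is a form of the Kantorovich inequality. On $[1-\delta,1+\delta]$ we have $1/x\le(2-x)/(1-\delta^2)$. Therefore
\[
\frac1{1-R^2}=(G_M^{-1})_{ii}\le\frac{2-G_{ii}}{1-\delta^2}=\frac1{1-\delta^2},
\]
that is, $R\le\delta$. Next, $\|u_{M,i}\|^2=1-2\|g\|^2+g^tG_Sg\le1$, because $\|G_S\|\le2$.

Finally, $u_{M,i}=\sqrt{1-R^2}\,w_{M,i}+X_S(G_S^{-1}-I)g$, and the two summands are orthogonal. Hence
\[
\|w_{M,i}-u_{M,i}\|^2=\big(1-\sqrt{1-R^2}\big)^2+g^tG_S^{-1/2}A_S^2G_S^{-1/2}g\le R^4+\delta^2R^2\le2\delta^4.\qedhere
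\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Let $c=\delta/\sqrt{s-2}$ and $N_i=\{j:|A_{ij}|>c/\sqrt2\}$. We first show that $|N_i\cap N_{i'}|\le2s$ for $i\ne i'$. Otherwise there is a set $S\subset N_i\cap N_{i'}$ of size $s-2$ on which $A_{ij}A_{i'j}$ has a constant sign $\varsigma$. This set contains neither $i$ nor $i'$. Put $M=S\cup\{i,i'\}$ and $x=(e_i+\varsigma e_{i'})/\sqrt2$. Then $|(A_Mx)_j|>c$ for all $j\in S$, so $\|A_Mx\|>\delta$, a contradiction.

We conclude with the counting argument of Johnson \cite{Johnson}. Suppose that $D_i>2\sqrt{ps}$. Choose a subset of size $D_i$ in each of $N_1,\dots,N_i$, and let $y_j$ be the number of these subsets that contain $j$. By the Cauchy--Schwarz inequality,
\[
(iD_i)^2=\Big(\sum_jy_j\Big)^2\le p\sum_jy_j^2\le p\,(iD_i+2si^2)\le p\,iD_i+\tfrac12(iD_i)^2.
\]
Thus $iD_i\le2p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
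With $R=\|P_{M\setminus\{i\}}X_i\|$ we have $w_{M,i}^tX_i=\sqrt{1-R^2}$. So $w_{M,i}=\sqrt{1-R^2}\,X_i+z_{M,i}$ with $\|z_{M,i}\|=R\le\delta$. Now \eqref{eq:simple} follows from \eqref{eq:max} and \eqref{eq:card}.

We turn to \eqref{eq:sharp}. Set $Z_i=X_i^t\xi$ and
\[
T_i=\max_{S\not\ni i,\ |S|\le s-1}\ \sum_{j\in S}(-A_{ij}Z_j),\qquad
F_i(\xi)=Z_i+T_i=\max_{M\in\cM_s,\,M\ni i}u_{M,i}^t\xi.
\]
Let $\tilde\gamma=\max_{M,i}|u_{M,i}^t\xi|=\max_i\max\{F_i(\xi),F_i(-\xi)\}$. By Lemma~\ref{lem:linear} and \eqref{eq:card}, each $F_i$ is $1$-Lipschitz and
\begin{equation}\label{eq:tilde}
|\E\gamma(X)-\E\tilde\gamma|\le\sqrt2\,\delta^2\,\Usp.
\end{equation}

\emph{Step 1: the mean of $F_i$.} Order the covariates as in Lemma~\ref{lem:degree}, and put $c=\delta/\sqrt{s-2}$ and $\ell_i=\max\{L/2,\,L-\log i\}$. Then $D_i\le2se^{\ell_i}$ and $p\le se^{2\ell_i}$. For $a>0$ and $h\ge0$, a standard Gaussian $\zeta$ satisfies $\E(a\zeta-h)_+\le ae^{-h^2/(2a^2)}/\sqrt{2\pi}$, and this bound increases with $a$. Moreover,
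\[
T_i\le(s-1)h+\sum_j(-A_{ij}Z_j-h)_+.
\]
We take $h=c\sqrt{2\ell_i}$ and split row $i$ of $A$ into three groups. Any $s-1$ entries of the row have Euclidean norm at most $\delta$. So fewer than $s-2$ entries have modulus above $c$, and their moduli sum to at most $\delta\sqrt{s-2}=c(s-2)$. At most $D_i$ entries have modulus in $(c/\sqrt2,c]$. The others have modulus at most $c/\sqrt2$. It follows that
\begin{align*}
\E F_i(\xi)=\E T_i
&\le(s-1)c\sqrt{2\ell_i}+\frac c{\sqrt{2\pi}}\Big(s-2+D_ie^{-\ell_i}+\frac{pe^{-2\ell_i}}{\sqrt2}\Big)\\
&\le(s-1)c\sqrt{2\ell_i}+\frac{c\,(3.71\,s-2)}{\sqrt{2\pi}}
\ \le\ \tau\sqrt{2\ell_i}+2\tau.
\end{align*}
In the last step we used $3.71s-2\le2\sqrt{2\pi}(s-1)$ and $(s-1)c\le\tau$, both valid for $s\ge3$.

\emph{Step 2: a weighted union bound.} If $\ell_i=L/2$, then $\sqrt{2\log i}+\tau\sqrt{2\ell_i}\le U_1(\tau)$. If $\ell_i=L-\log i$, the same sum is at most $U_2(\tau)$ by the Cauchy--Schwarz inequality. In both cases $\E F_i(\xi)+\sqrt{2\log i}\le U(\tau)+2\tau$. For $x>0$, concentration then gives
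\[
\PP\big(\tilde\gamma>U(\tau)+2\tau+x\big)\le2\sum_{i=1}^pe^{-(\sqrt{2\log i}+x)^2/2}
\le2e^{-x^2/2}\Big(1+\int_1^\infty e^{-x\sqrt{2\log y}}\,\frac{dy}y\Big).
\]
The integral equals $x^{-2}$. Consequently
\[
\E\tilde\gamma-U(\tau)-2\tau\le\frac32+\frac{26}9\int_{3/2}^\infty e^{-x^2/2}\,dx<2,
\]
and \eqref{eq:tilde} yields \eqref{eq:sharp}.

\emph{Step 3: asymptotics.} Let $\delta\to0$ and $L\to\infty$. For $s\le2$, \eqref{eq:asymp} follows from \eqref{eq:simple}. For $s\ge3$, we use $U(\delta\sqrt s)\ge\max\{1,\delta\sqrt s\}\sqrt{2L}$. This shows that the last three terms of \eqref{eq:sharp} are $o(U(\delta\sqrt s))$. So is $U(\tau)-U(\delta\sqrt s)$, which is at most $\delta\sqrt{2L}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $c=\delta/\sqrt{(1+\delta)(s-1)}$. Take $m$ mutually orthogonal blocks \eqref{eq:block}, each with columns $X_0,\dots,X_{kd}$. Complete the design by orthonormal columns orthogonal to all the blocks.

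The matrix $A$ is block diagonal and has nonnegative entries. Since $c^2\le c$, any principal submatrix of size at most $s$ of a block is, after padding with zeros, dominated entrywise by the $s\times s$ matrix with zero diagonal, entries $c$ in the rest of the first row and column, and entries $c^2$ elsewhere. The norm of this matrix is its Perron eigenvalue, which is the positive root of $x^2-(s-2)c^2x-(s-1)c^2$. This polynomial is nonnegative at $x=\delta$. Hence $\delta(X,s)\le\delta$.

Within a block, let $M=\{0\}\cup S$ with $S\subset\{1,\dots,kd\}$ and $|S|=k$. The vector $\sqrt{1-c^2}\,e_0-c\sum_{j\in S}e_j$ lies in the span of $X_M$ and is orthogonal to $X_j$ for $j\in S$. With $\xi_j=e_j^t\xi$, we get
\[
w_{M,0}^t\xi=\frac{\sqrt{1-c^2}\,\xi_0-c\sum_{j\in S}\xi_j}{\sqrt{1+(k-1)c^2}}.
\]
Select the block in which $\xi_0$ is largest. This choice is independent of the variables $\xi_j$, $j\ge1$, of all blocks. As in \cite{BBN}, split $\{1,\dots,kd\}$ into $k$ groups of size $d$, and put in $S$ the index of the smallest $\xi_j$ of each group. This gives
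\[
\E\gamma(X)\ge\frac{\sqrt{1-c^2}\,\omega(m)+ck\,\omega(d)}{\sqrt{1+(k-1)c^2}}.
\]
It remains to note that $(1-c^2)/(1+(k-1)c^2)\ge1-kc^2\ge1-\delta^2$ and that $1+(k-1)c^2\le(1+\delta+\delta^2)/(1+\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The upper bound is \eqref{eq:simple}. An orthogonal design gives $W\ge\omega(p)\ge C^{-1}\sqrt{2\log(2p)}$, which suffices for $s\le2$. For $s\ge3$, apply Proposition~\ref{prop:block} with $m=1$, $k=\lfloor(s-1)/2\rfloor\ge(s-1)/3$ and $d=\lfloor(p-1)/k\rfloor\ge\lfloor2p/s\rfloor\ge2$. We obtain $W\ge C^{-1}\delta\,\Usp$, and we average the two lower bounds.
\end{proof}

Proposition~\ref{prop:spread} is proved in Appendix~\ref{app:construction}.

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
In this proof $U$, $U_1$ and $U_2$ are evaluated at $\tau=\delta\sqrt s$. In view of \eqref{eq:asymp}, only lower bounds are needed.

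\emph{The term $U_2$.} For $s\ge2$, put $\tau_0=\delta\sqrt{s-1}$ and $\theta=1/(1+\tau_0^2)$. Proposition~\ref{prop:block} with $k=s-1$, $m=\lfloor e^{\theta L}\rfloor$ and $d=\lfloor e^{(1-\theta)L}\rfloor$ gives
\[
W\ge(1-o(1))\Big(\sqrt{2\theta L}+\tau_0\sqrt{2(1-\theta)L}-C(1+\tau_0)\Big).
\]
The first two terms in the parentheses sum to $\sqrt{2(1+\tau_0^2)L}$. Since $L\to\infty$ and $\tau^2-\tau_0^2\to0$,
\begin{equation}\label{eq:U2}
W\ge(1-o(1))\,U_2.
\end{equation}
For $s=1$ this holds by taking an orthogonal design.

\emph{The term $U_1$, in case (a).} If $\tau>\log p$, then $U=U_2$ for large $p$. So we may assume $\tau\le\log p$. Fix $\eta\in(0,1/2)$, take $H$ from Proposition~\ref{prop:spread}, and let $c=\delta/((1+\eta)\sqrt s)$. As $cs^{7/8}\le s^{-1/8}\log p\to0$, the matrix $I_p+cH$ is positive definite for large $p$. Its square root $X$ has unit columns, $A=cH$, and $\delta(X,s)\le\delta$.

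Define $Z_i$ and $T_i$ as in the proof of Theorem~\ref{thm:main}. Among the indices $j$ with $|H_{ij}|=1$, form $s-1$ disjoint groups of size $d=\lfloor(p/s)^{1/2-\eta}\rfloor$. Applying \eqref{eq:SF} to the variables $-H_{ij}Z_j$ of each group, we get
\[
\E T_i\ge(s-1)c\sqrt{1-\delta}\;\omega(d)\ge(1-o(1))\frac{\sqrt{1-2\eta}}{1+\eta}\,\tau\sqrt L.
\]
Each $T_i$ is a $2\delta$-Lipschitz function of $\xi$, because $\|\sum_{j\in S}A_{ij}X_j\|\le\delta\sqrt{1+\delta}$ for $|S|\le s-1$. By \eqref{eq:SF} and \eqref{eq:max},
\[
\E\tilde\gamma\ge\E\max_iZ_i+\min_i\E T_i-\E\max_i(\E T_i-T_i)
\ge\sqrt{1-\delta}\;\omega(p)+\min_i\E T_i-2\delta\sqrt{2\log p}.
\]
With \eqref{eq:tilde}, this gives $\liminf W/U_1\ge\sqrt{1-2\eta}/(1+\eta)$. Letting $\eta\to0$ proves \eqref{eq:exact} in case (a).

\emph{The other cases.} It suffices to consider subsequences along which $\log s/\log p$ converges. If the limit is positive, case (a) applies. If it is zero, then $L\sim\log p$ and
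\[
\frac{U_2}{U_1}\sim\frac{\sqrt{1+\tau^2}}{1+\tau/\sqrt2}.
\]
The right-hand side is at least $1$ for $\tau^2\ge8$, tends to $1$ as $\tau\to0$, and is always at least $\sqrt{2/3}$. Together with \eqref{eq:U2}, this proves (b), (c) and the last statement.

\emph{The number of rows.} Choose $\varepsilon=o(\delta)$ with $n\varepsilon^2/(sL)\to\infty$. By what precedes, there is a design $X$ with $\delta(X,s)\le\delta-\sqrt{\varepsilon\delta}$ and $\E\gamma(X)\sim U$. There is also a matrix $\Phi$ with $n$ rows that preserves squared norms up to a factor $1\pm\varepsilon$ on the span of any $2s$ columns of $X$. Indeed, a normalized Gaussian matrix fails on one such span with probability at most $2\exp(Cs-n\varepsilon^2/C)$, and there are $e^{O(sL)}$ spans.

Let $X'$ be $\Phi X$ with normalized columns, and mark the corresponding quantities with a prime. Uniformly in $i\in M\in\cM_s$, we have $\|A'_M-A_M\|=O(\varepsilon)$, and hence $\|u'_{M,i}-\Phi u_{M,i}\|=O(\varepsilon)$. In particular $\delta(X',s)\le\delta$ for large $p$. The Sudakov--Fernique inequality for the families $\{\pm\Phi u_{M,i}\}$ and $\{\pm\sqrt{1-\varepsilon}\,u_{M,i}\}$, combined with \eqref{eq:card}, gives $\E\tilde\gamma'\ge\sqrt{1-\varepsilon}\,\E\tilde\gamma-O(\varepsilon\Usp)$. Since $\delta\,\Usp=O(U)$, \eqref{eq:tilde} shows that $\E\gamma(X')\ge(1-o(1))U$.
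\end{proof}

\section{Proof of Proposition~\ref{prop:spread}}\label{app:construction}

We say that an event holds with high probability if its probability tends to one as $p\to\infty$. The entrywise product of matrices is denoted by $\circ$. For a symmetric matrix $B$ and a set $S$, let
\[
\Delta_B(S)=\max_{i\in S}\sum_{j\in S}B_{ij}^2.
\]
In both constructions, property (i) is obtained from the following lemma.

\begin{lemma}\label{lem:criterion}
Let $H$ and $B$ be symmetric $p\times p$ matrices with zero diagonal and $|H_{ij}|\le B_{ij}\le1$. Let $\varepsilon\to0$ with $\varepsilon s\to\infty$. Assume that, uniformly over $S\in\cM_s$,
\begin{enumerate}
\item[(H1)] $\sum_{j\in S}B_{ij}B_{i'j}\le\varepsilon s$ for all $i\ne i'$;
\item[(H2)] $\|H_S\|=o(\sqrt s)$ whenever $\Delta_B(S)\le\varepsilon^{1/4}s$.
\end{enumerate}
Then $\max_{S\in\cM_s}\|H_S\|\le(1+o(1))\sqrt s$.
\end{lemma}

\begin{proof}
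Let $I=\{i\in S:\sum_{j\in S}B_{ij}^2>\varepsilon^{1/4}s\}$ and $J=S\setminus I$. By $B_{ij}^2\le B_{ij}$, the Cauchy--Schwarz inequality and (H1),
\[
(|I|\varepsilon^{1/4}s)^2\le s\sum_{j\in S}\Big(\sum_{i\in I}B_{ij}\Big)^2\le s\,(|I|s+|I|^2\varepsilon s).
\]
Once $\varepsilon\le1/4$, this gives $|I|\le2/\sqrt\varepsilon$. Therefore $\|H_I\|\le|I|=o(\sqrt s)$, while $\|H_J\|=o(\sqrt s)$ by (H2). The rows of the $I\times J$ block of $H$ have squared norms at most $s$ and mutual inner products at most $\varepsilon s$ in modulus. By Gershgorin's theorem, this block has squared norm at most $s+|I|\varepsilon s\le(1+2\sqrt\varepsilon)s$. Finally, $\|H_S\|$ is at most the norm of this block plus $\max\{\|H_I\|,\|H_J\|\}$.
\end{proof}

\subsection{The case \texorpdfstring{$s\ge p^{2/3}$}{of large s}}

Let $\varepsilon=L^{-24}$. Let $B$ be the adjacency matrix of a random graph on $\{1,\dots,p\}$ whose edges are present independently with probability $\sqrt{\varepsilon s/(2p)}$. We have $\varepsilon s/\log p\to\infty$. By Chernoff's bound, with high probability any two vertices have at most $\varepsilon s$ common neighbours, and every degree is at least $\frac12\sqrt{\varepsilon ps/2}$, which exceeds $s(p/s)^{1/2-\eta}$ for large $p$. Fix such a graph, and obtain $H$ by giving its edges independent uniform signs. Then (ii) and (H1) hold.

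For fixed $x$ and $y$, the variable $x^tHy$ is subgaussian with variance proxy $2\sum_{i,j}B_{ij}^2x_i^2y_j^2$. Let $x$ and $y$ be in the unit ball of $\R^S$. Then the proxy is at most $2$. It is at most $2L^{-3}$ if, in addition, $\|y\|_\infty^2\le L^3/s$ and $\Delta_B(S)\le\varepsilon^{1/4}s=L^{-6}s$.

A symmetric convex body in $\R^S$ has a $1/4$-net of size at most $9^{|S|}$ for its own norm. The supremum of the modulus of a bilinear form over two such bodies is at most twice its maximum over the nets. We take a union bound over the nets, over the at most $(ep/l)^l$ sets of size $l$, and over $l$. With high probability, all non-empty $S$ satisfy
\begin{equation}\label{eq:net1}
\|H_S\|\le C\sqrt{|S|\log(ep/|S|)},
\end{equation}
and all $S\in\cM_s$ with $\Delta_B(S)\le L^{-6}s$ satisfy
\begin{equation}\label{eq:net2}
|x^tHy|\le C\sqrt{L^{-3}s\log(ep/s)}\quad\text{for }x,y\in\R^S,\ \|x\|,\|y\|\le1,\ \|y\|_\infty^2\le L^3/s.
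\end{equation}

By \eqref{eq:net1}, $\|H\|\le C\sqrt p\le Cs^{3/4}$, which gives (iii). To check (H2), write a unit vector $z\in\R^S$ as $z'+z''$, where $z'$ keeps the coordinates with $z_j^2>L^3/s$. There are at most $s/L^3$ of them. In
\[
z^tHz=z'^{\,t}Hz'+(2z'+z'')^tHz'',
\]
the first term is $O(\sqrt s/L)$ by \eqref{eq:net1}, and so is the second by \eqref{eq:net2}. Lemma~\ref{lem:criterion} now gives (i).

\subsection{The case \texorpdfstring{$p^\lambda\le s<p^{2/3}$}{of small s}}

Here $H$ is a multiple of the off-diagonal part of $\Gamma\circ E$, for two Gram matrices $\Gamma$ and $E$. The first selects a sparse graph carrying the largest entries. The second supplies signs that make the smaller entries cancel.

Fix an integer $k\ge2$ such that
\[
\frac{12k^2}{2k^3-1}<\frac\lambda8,\qquad\frac{k^3-k^2-1}{2k^3-1}>\frac12-\eta,
\]
and set $m=12k^2$ and $h=500k^3$. Implied constants below may depend on $k$. Let $Q$ be the smallest power of $2$ with $Q^{2k^3-1}\ge p/s$. Let $q=2^\nu$, where $\nu$ is the smallest odd integer with $2^\nu\ge s^{3/2}$. Then
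\begin{equation}\label{eq:param}
p/s\asymp Q^{2k^3-1},\qquad p\le(p/s)^3\le Q^{6k^3},\qquad Q^m=o(s^{1/8}),\qquad q\le4s^{3/2}.
\end{equation}
We shall use Moore's determinant criterion: if $x_1,\dots,x_a$ belong to an extension of $\F_Q$ and are linearly independent over $\F_Q$, then the matrix $(x_l^{Q^j})$, with $j$ ranging over $a$ consecutive nonnegative integers, is invertible. The same holds with $2$ in place of $Q$.

\paragraph{Step 1: the matrix $\Gamma$.}
We apply DeVore's construction of incoherent vectors \cite{DeVore} to the rank-metric codes of \cite{Delsarte,Gabidulin}, augmented by a random linear map. Independently for $i=1,\dots,p$, draw a polynomial $f_i(x)=\sum_{a=0}^k c_{i,a}x^{Q^a}$ with independent uniform coefficients in $\F_{Q^m}$, and an independent uniform $\F_Q$-linear map $R_i:\F_{Q^m}\to\F_Q^{k^2}$. Each $f_i$ is $\F_Q$-linear on $\F_{Q^m}$. With dimensions taken over $\F_Q$, put
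\[
d_{ij}=\dim\big(\ker(f_i-f_j)\cap\ker(R_i-R_j)\big),\qquad\Gamma_{ij}=Q^{d_{ij}-m}.
\]
Then $\Gamma$ is the Gram matrix of the normalized indicator functions of the graphs of the maps $(f_i,R_i)$.

Let $B_{ij}=Q^{d_{ij}-k}$ for $i\ne j$, and $B_{ii}=0$. Call $i$ and $j$ neighbours if $f_i\ne f_j$ and $d_{ij}=k$. The $f_i$ are distinct with high probability, since $p^2Q^{-m(k+1)}\to0$. In that case each $f_i-f_j$ with $i\ne j$ has at most $Q^k$ roots. So $B_{ij}=1$ for neighbours and $B_{ij}\le1/Q$ otherwise.

There are at least $Q^{k(m-k)}$ subspaces of dimension $k$ in $\F_{Q^m}$. Each is the kernel of $Q^m-1$ nonzero polynomials of the above form. Hence, for $j\ne i$ and conditionally on $(f_i,R_i)$,
\begin{equation}\label{eq:edge}
\PP(j\text{ is a neighbour of }i)\ge\frac{Q^{k(m-k)}(Q^m-1)}{Q^{m(k+1)}}\,Q^{-k^3}\ge\tfrac12Q^{-k^3-k^2}.
\end{equation}

Now condition on $(f_i,R_i)$ and $(f_{i'},R_{i'})$, with $f_i\ne f_{i'}$. Suppose that $j$ is a neighbour of both. Then $\mathcal K=\ker(f_j-f_i)$ and $\mathcal K'=\ker(f_j-f_{i'})$ have dimension $k$. Let $a=\dim(\mathcal K\cap\mathcal K')$. The polynomial $f_j-f_i$ vanishes on an $a$-dimensional subspace of $\ker(f_i-f_{i'})$. There are at most $Q^{ak}$ such subspaces, and by Moore's criterion it vanishes on a given one with probability $Q^{-am}$. Given $f_j$, the map $R_j$ is prescribed on $\mathcal K+\mathcal K'$, which has dimension $2k-a$. So $j$ is a common neighbour with probability at most
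\[
\sum_{a=0}^kQ^{ak-am}\,Q^{-k^2(2k-a)}\le2Q^{-2k^3}\le\frac{2s}{pQ}.
\]
These events are conditionally independent over $j\notin\{i,i'\}$, and $s/(Q\log p)\to\infty$. By Chernoff's bound, with high probability every pair has at most $4s/Q$ common neighbours. Any other index $j$ has $B_{ij}B_{i'j}\le1/Q$. Thus (H1) holds with $\varepsilon=5/Q$.

\paragraph{Step 2: the matrix $E$.}
We use a random sample from a Delsarte--Goethals family; such families were used as sensing matrices in \cite{CHJ}. Let $\mathrm{Tr}:\F_q\to\F_2$ be the trace. For independent uniform $b_0,\dots,b_h\in\F_q$, define
\[
\phi(x)=\mathrm{Tr}\Big(b_0x+\sum_{a=1}^hb_ax^{2^a+1}\Big),\qquad V=q^{-1/2}\big((-1)^{\phi(x)}\big)_{x\in\F_q}\in\R^q.
\]
Let $(\phi_i,V_i)$, $i=1,\dots,p$, be independent copies, independent of Step 1. Put $E_{ij}=\langle V_i,V_j\rangle$ and $\kappa=(2^{2h-1}/q)^{1/2}$. We claim that:
\begin{enumerate}
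\item[(E1)] with high probability, $|E_{ij}|\le\kappa$ for all $i\ne j$;
\item[(E2)] for $j\ne i$, $\PP(|E_{ij}|=\kappa\mid V_i)$ is bounded below by a positive constant depending only on $h$;
\item[(E3)] $\E\langle V,v\rangle^h\le\kappa^h\|v\|^h$ for all $v\in\R^q$.
\end{enumerate}

Let $\mathcal R$ be the radical of the alternating form $\phi(x+y)+\phi(x)+\phi(y)$. It is the set of roots in $\F_q$ of
\[
\sum_{a=1}^h\big(b_a^{2^h}x^{2^{h+a}}+b_a^{2^{h-a}}x^{2^{h-a}}\big).
\]
If $(b_1,\dots,b_h)\ne0$, this is a nonzero polynomial of degree at most $2^{2h}$, so $\dim\mathcal R\le2h$ over $\F_2$. Alternating forms have even rank and $\nu$ is odd, so in fact $\dim\mathcal R\le2h-1$. The function $\phi$ is linear on $\mathcal R$, and expanding the square gives
\[
\Big(\frac1q\sum_x(-1)^{\phi(x)}\Big)^2=\frac1q\sum_{y\in\mathcal R}(-1)^{\phi(y)}=\frac{|\mathcal R|}q\,\mathbf 1\{\phi=0\text{ on }\mathcal R\}.
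\]
Given $\phi_i$, the function $\phi_i+\phi_j$ has the law of $\phi$. Since $p^2q^{-h}\to0$, we obtain (E1).

For (E2) we use the following case of the distance distribution of Delsarte and Goethals \cite[Theorem 4]{DG}. Let $\nu=2\nu'+1$ with $\nu'\ge h$. Consider an $\F_2$-linear space of $2^{\nu h}$ alternating forms on $\F_2^\nu$ whose nonzero elements have radicals of dimension at most $2h-1$. Then exactly $(2^\nu-1)\genfrac{[}{]}{0pt}{}{\nu'}{h-1}_4$ of them have a radical of dimension $2h-1$. The Gaussian binomial coefficient is at least $4^{(h-1)(\nu'-h+1)}$. Hence $\dim\mathcal R=2h-1$ with probability at least $2^{-1-(h-1)(2h-1)}$. Given such $b_1,\dots,b_h$, the uniform coefficient $b_0$ makes $\phi$ vanish on $\mathcal R$ with probability $2^{-(2h-1)}$. This proves (E2).

For (E3) we use the link between quadratic phases and self-dual codes that is familiar from the invariant theory of the Clifford group \cite{NRS}. By orthogonality of characters,
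\[
\E\langle V,v\rangle^h\le q^{-h/2}\sum_{(x_1,\dots,x_h)}\ \prod_{l=1}^h|v(x_l)|,
\]
where the sum is over the tuples with $\sum_lx_l^{2^a+1}=0$ for $a=1,\dots,h$. Take such a tuple and an $\F_2$-basis $(z_j)$ of its span, and write $x_l=\sum_jy_{jl}z_j$ with $y_{jl}\in\F_2$. The equations become $\sum_jz_j^{2^a}\sum_ly_{jl}x_l=0$. By Moore's criterion, $\sum_ly_{jl}x_l=0$ for each $j$, that is, $\sum_ly_{jl}y_{j'l}=0$ for all $j,j'$.

The vectors $(y_{jl})_{l\le h}$ therefore span a self-orthogonal binary code. As $h$ is even, this code is contained in a self-dual code $\mathcal C$, and the tuple belongs to the $\F_q$-span of $\mathcal C$. The complement of an information set of $\mathcal C$ is an information set of $\mathcal C^\perp=\mathcal C$. So the coordinates split into two halves, each of which maps the $\F_q$-span of $\mathcal C$ bijectively onto $\F_q^{h/2}$. By the Cauchy--Schwarz inequality, the sum of $\prod_l|v(x_l)|$ over this span is at most $\|v\|^h$. There are at most $2^{h^2/2}$ codes $\mathcal C$, and $2^{h^2/2}q^{-h/2}\le\kappa^h$. This proves (E3).

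\paragraph{Step 3: cancellation.}
Let $\rho=\kappa Q^{1/9}$. By (E3), Markov's inequality and \eqref{eq:param},
\begin{equation}\label{eq:tail}
\PP\big(|\langle V,v\rangle|>\rho\|v\|\big)\le Q^{-h/9}\le p^{-9}\quad\text{for all }v,\qquad\text{and}\qquad\rho\sqrt s\log(es)\to0.
\end{equation}
The next lemma is a weighted variant of the RIP bounds for independent columns in \cite{ALPT,GLPT}. Its proof uses the reduction to flat vectors of \cite{BDFKK}.

\begin{lemma}\label{lem:cancel}
Let $B'$ be a deterministic symmetric $p\times p$ matrix with zero diagonal. With high probability, uniformly in the choice of $B'$,
\[
\|(B'\circ E)_S\|\le6\rho\log(es)\sqrt{\Delta_{B'}(S)}\qquad\text{for all }S\in\cM_s.
\]
\end{lemma}

\begin{proof}
Write $\Lambda=B'\circ E$ and $\delta_V=\max_{S\in\cM_s}\|E_S-I\|$. Let $y\in\{0,\pm1\}^p$ have support $J$ of size $l\in\{1,\dots,s\}$. For $i\notin J$, put $v_i=\sum_{j\in J}B'_{ij}y_jV_j$, so that $(\Lambda y)_i=\langle V_i,v_i\rangle$. Call $i$ exceptional for $y$ if $|\langle V_i,v_i\rangle|>\rho\|v_i\|$. Given $(V_j)_{j\in J}$, these events are independent. By \eqref{eq:tail}, the probability that at least $l/4$ of them occur is at most $(p\cdot p^{-9})^{\lceil l/4\rceil}\le p^{-2l}$. There are at most $(2p)^l$ vectors $y$ with support of size $l$. So, with probability $1-O(1/p)$, every $y$ has fewer than $|J|/4$ exceptional indices. We work on this event.

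Fix $S\in\cM_s$. Let $\Theta$ be the maximum of $|x^t\Lambda y|/(\|x\|\|y\|)$ over nonzero $x,y\in\{0,\pm1\}^S$ with disjoint supports (and $\Theta=0$ if $|S|=1$). Take a maximizing pair, with supports $I$ and $J$. By symmetry we may assume $|I|\ge|J|$. Summing over the non-exceptional $i\in I$,
\[
\sum_i(\Lambda y)_i^2\le\rho^2(1+\delta_V)\sum_{i\in I}\sum_{j\in J}B'^{\,2}_{ij}\le\rho^2(1+\delta_V)\,\Delta_{B'}(S)\,|J|.
\]
By the definition of $\Theta$, the exceptional indices contribute at most $\Theta\sqrt{|J|/4}\sqrt{|J|}\le\frac12\Theta\|x\|\|y\|$ to $|x^t\Lambda y|$. Therefore $\Theta\le\rho\sqrt{(1+\delta_V)\Delta_{B'}(S)}+\Theta/2$.

Let $z\in\R^S$ have ordered moduli $z_1^*\ge z_2^*\ge\cdots$, completed by zeros. Then $z=\sum_l(z_l^*-z_{l+1}^*)y^{(l)}$, where $y^{(l)}$ is the sign vector of the $l$ largest coordinates, and
\[
\sum_l(z_l^*-z_{l+1}^*)\sqrt l\le\sum_l z_l^*/\sqrt l\le\|z\|\sqrt{\log(es)}.
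\]
Hence $|z'^{\,t}\Lambda z''|\le\Theta\log(es)\|z'\|\|z''\|$ for all $z',z''\in\R^S$ with disjoint supports. Split a unit vector $z$ as $z'+z''$ along a uniformly random subset of $S$. Since $\Lambda$ has zero diagonal, $z^t\Lambda z$ is four times the mean of $z'^{\,t}\Lambda z''$. Also $\|z'\|\|z''\|\le1/2$. We conclude that
\[
\|\Lambda_S\|\le2\Theta\log(es)\le4\rho\log(es)\sqrt{(1+\delta_V)\Delta_{B'}(S)}.
\]
The same argument applies to the matrix whose off-diagonal entries all equal $1$. With \eqref{eq:tail}, it gives $\delta_V\le o(1)\sqrt{1+\delta_V}$, so $\delta_V\le1$ with high probability. The lemma follows.
\end{proof}

\paragraph{Step 4: conclusion.}
Set $H=\kappa^{-1}B\circ E$. By Step 1 and (E1), with high probability $|H_{ij}|\le B_{ij}\le1$ and (H1) holds with $\varepsilon=5/Q$. Here $\varepsilon\to0$ and $\varepsilon s\to\infty$ by \eqref{eq:param}. Apply Lemma~\ref{lem:cancel} conditionally on $B$. With high probability, every $S\in\cM_s$ with $\Delta_B(S)\le\varepsilon^{1/4}s$ satisfies
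\[
\|H_S\|\le6\log(es)\,Q^{1/9}(5/Q)^{1/8}\sqrt s=o(\sqrt s),
\]
because $Q\ge p^{1/(6k^3)}$. This is (H2), and Lemma~\ref{lem:criterion} gives (i).

We have $|H_{ij}|=1$ whenever $i$ and $j$ are neighbours and $|E_{ij}|=\kappa$. Given $(f_i,R_i,V_i)$, these events are independent over $j\ne i$. By \eqref{eq:edge} and (E2), their expected number is at least a constant times
\[
pQ^{-k^3-k^2}\asymp s\,(p/s)^{(k^3-k^2-1)/(2k^3-1)}.
\]
By the choice of $k$ and Chernoff's bound, (ii) holds with high probability.

Finally, $\Gamma\circ E=I_p+Q^{k-m}\kappa H$ is positive semidefinite by the Schur product theorem. By \eqref{eq:param}, $Q^{m-k}/\kappa\le2Q^ms^{3/4}=o(s^{7/8})$. This gives (iii) and completes the proof of Proposition~\ref{prop:spread}.\qed

\end{document}
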